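# Sub-jet structure as a test of the quenching mechanism: optimal bounds and exact distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The momentum difference $\Delta z_{\rm sj}$ of the two hardest sub-jets is known to separate individual jet quenching generators. We turn it into a test of a whole class of mechanisms. We derive a necessary and sufficient condition for heavy-ion and pp spectra in $(p_{\rm T},\Delta z_{\rm sj})$ to be related by sub-jet energy loss alone, whatever the loss distribution and the selection bias. It gives optimal ceilings on the tagged $R_{AA}$, and for power-law spectra it reduces to one inequality. For the competing scenario, a medium-induced cascade with simplified splitting rates, we compute all exclusive sub-jet cross sections of quark and gluon jets. At fixed multiplicity and jet momentum, its $\Delta z_{\rm sj}$ distribution has no free parameter.

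## 1. Motivation

Sub-jets show how the quark-gluon plasma redistributes momentum inside a jet, with little sensitivity to hadronization. Zhang, Apolinário, Milhano and Płoskoń [1] found that JEWEL and Q-PYTHIA shift the sub-jet multiplicity and $\Delta z_{\rm sj}$ in opposite directions. In Q-PYTHIA, the $R_{AA}$ of jets with $\Delta z_{\rm sj}<0.2$ is about four times the inclusive one. The comparison was extended to more generators in [2]. Leading sub-jets have since been measured [3] and calculated in vacuum [4], and sub-jet spectra and substructure-dependent suppression have been computed in specific energy-loss models [5, 6].

Such comparisons can reject a model but not a mechanism, because a steep spectrum favours jets that lost little energy [7]. Quantile matching [8, 9] addresses this bias in the single variable $p_{\rm T}$. The need to treat $p_{\rm T}$ and substructure jointly was recently stressed in [10]. The main result of this work (Results 3–5) determines exactly which joint spectra can be explained by energy loss and selection bias alone.

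We also solve the radiative scenario (Results 1 and 2). For a purely gluonic cascade, the inclusive multi-gluon densities were found by Escobedo and Iancu [11]. We obtain the exclusive cross sections, include quark jets, and fold in the falling spectrum exactly. All results are analytic.

## 2. Setup

A jet is described by its sub-jet momenta $p_1\ge p_2\ge\dots$, counted if they exceed a threshold $\omega_0\ge0$. We write
$$
P=\sum_i p_i,\qquad \Delta\equiv\Delta z_{\rm sj}=\frac{p_1-p_2}{P},
$$
with $\Delta=1$ for a single sub-jet. The spectrum $\sigma_{AA}$ is normalized per binary collision. Initial-state nuclear effects are taken to be included in the reference $\sigma_{pp}$. Two scenarios are considered.

- **Attenuation.** Each jet is produced as in vacuum, and each sub-jet momentum is then lowered, $0\le p_i'\le p_i$. The losses may be random, correlated and of any size. They may depend arbitrarily on the jet, its colour state and the medium. This class contains quenching-weight models in which the lost energy leaves the jet, coherently or not. It idealizes the collimation seen in JEWEL.

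- **Cascade.** A parton of energy $E$ branches in the medium, and each final parton above $\omega_0>0$ counts as one sub-jet. With $s=(\alpha_sN_c/\pi)\int dt\,\sqrt{\hat q(t)}$, the rates per unit $s$ are
$$
d\Gamma_{g\to gg}=\frac{dz}{2\sqrt E\,[z(1-z)]^{3/2}},\qquad
d\Gamma_{q\to qg}=\frac{c\,dz}{\sqrt E\,z^{3/2}(1-z)^{1/2}},\qquad c=\frac{C_F}{C_A},
\tag{1}
$$
where $z$ is the gluon fraction. The first is the standard simplified BDMPS-Z rate [11, 12]. The second has the end-point powers and the soft-gluon coefficient of the full quark rate [13]. Splittings $g\to q\bar q$ are neglected. This idealizes the in-cone radiation of Q-PYTHIA.

Symmetrizing the quark rate under $z\leftrightarrow1-z$ at $c=1$ gives the gluon rate. Formulae for quark jets therefore cover gluon jets on setting $c=1$.

## 3. Sub-jet structure

### 3.1 Sub-jet multiplicity

Attenuation cannot increase the number $N$ of sub-jets in a jet. The cascade can, and its $N$-sub-jet cross sections can be found exactly. For $\lambda>0$ define
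$$
k=2\sqrt{\pi\lambda},\qquad A=k+\int_{\omega_0}^\infty\! d\omega\,\omega^{-3/2}e^{-\lambda\omega},\qquad B=\int_0^{\omega_0}\! d\omega\,\omega^{-1/2}e^{-\lambda\omega},
$$
$$
b_t=\frac1k\sinh\frac{kt}2,\qquad d_t=\cosh\frac{kt}2+A\,b_t .
$$
Define coefficients $\alpha_j$ and $\beta_j$ by expanding in $U$:
$$
(d_s-b_sU)^{-2c}=\sum_j\alpha_jU^j,\qquad
\frac{B+2\pi c\int_0^s dt\,(d_t-b_tU)^{2c}}{(d_s-b_sU)^{2c}}=\sum_j\beta_jU^j .
\tag{2}
$$

**Result 1.** *For an initial spectrum $E^{-n}dE$ with $n>3/2$, the cross section for exactly $N\ge1$ sub-jets with unordered momenta $\omega_i>\omega_0$ is*
$$
d\sigma_N=w_N(P)\prod_{i=1}^N\frac{d\omega_i}{\omega_i^{3/2}},\qquad
w_N(P)=\int_0^\infty\! d\lambda\,\frac{\lambda^{n-3/2}e^{-\lambda P}}{\Gamma(n-\frac12)}\Big[\alpha_{N-1}\frac PN+\beta_N\Big].
\tag{3}
$$
*For gluon jets this simplifies to*
$$
w_N(P)=\int_0^\infty\! d\lambda\,\frac{\lambda^{n-5/2}e^{-\lambda P}}{\Gamma(n-\frac32)}\;\frac{b_s^{\,N-1}}{d_s^{\,N+1}} .
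\tag{4}
$$

*Derivation.* Take a smooth function $u$ with bounded derivative, $0\le u\le1$, and $u=1$ below $\omega_0$. Let $\Phi_s(E)$ and $\Psi_s(E)$ be the averages of $\prod_iu(\omega_i)$ for an initial gluon and an initial quark. Both equal 1 for $E\le\omega_0$.

We first check regularity. A splitting of a parton of energy $\omega$ changes the product by at most $2\|u'\|_\infty\,\omega\min(z,1-z)$, which is integrable against (1). Only partons above $\omega_0$ matter, so $|\partial_s\Phi|$ and $|\partial_s\Psi|$ are bounded by a constant times $E$. The energy fractions depend on $s$ and $E$ only through $s/\sqrt E$. Hence $\Phi$ and $\Psi$ are Lipschitz in $E$, and the integrals below converge absolutely.

Conditioning on the first branching gives
$$
\partial_s\Phi(E)=\int d\Gamma_{g\to gg}\,[\Phi(zE)\Phi((1-z)E)-\Phi(E)],
$$
$$
\partial_s\Psi(E)=\int d\Gamma_{q\to qg}\,[\Phi(zE)\Psi((1-z)E)-\Psi(E)].
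$$
Put $\hat\Phi=e^{-\lambda E}\Phi$ and $\hat\Psi=e^{-\lambda E}\Psi$, and define
$$
G_s=\int_0^\infty dE\,E^{-3/2}(1-\hat\Phi),\qquad H_s=\int_0^\infty dE\,E^{-1/2}\hat\Psi .
$$
In the variables $x=zE$ and $y=(1-z)E$, the evolution equations become
$$
\partial_sG=-\tfrac12G^2+\tfrac12\iint\frac{dx\,dy}{(xy)^{3/2}}\big[1-\hat\Phi(x)-\hat\Phi(y)+\hat\Phi(x+y)\big],
$$
$$
\partial_sH=-cGH+c\iint\frac{dx\,dy}{x^{3/2}y^{1/2}}\big[\hat\Psi(y)-\hat\Psi(x+y)\big].
$$

The two double integrals do not depend on $u$. If $\hat\Phi$ and $\hat\Psi$ are replaced by $e^{-\lambda E}$, they factorize and equal $k^2$ and $2\pi$. The remainder $\eta=\hat\Phi-e^{-\lambda E}$, or $\hat\Psi-e^{-\lambda E}$, vanishes below $\omega_0$. At fixed $z$ its contributions are proportional to
$$
\int\frac{dE}{E^2}\big[\eta(E)-\eta(zE)-\eta((1-z)E)\big]
\qquad\text{and}\qquad
\int\frac{dE}{E}\big[\eta((1-z)E)-\eta(E)\big].
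$$
Both vanish on rescaling $E$ in each term. Therefore
$$
\partial_sG=\tfrac12(k^2-G^2),\qquad \partial_sH=c\,(2\pi-GH).
$$

The initial values are $G_0=A-U$ and $H_0=B+V$, where
$$
U=\int_{\omega_0}^\infty d\omega\,\omega^{-3/2}e^{-\lambda\omega}u(\omega),\qquad
V=\int_{\omega_0}^\infty d\omega\,\omega^{-1/2}e^{-\lambda\omega}u(\omega).
$$
With $D_t=d_t-b_tU$, the solution is
$$
G_s=2\,\partial_s\ln D_s,\qquad
H_s=D_s^{-2c}\Big[B+V+2\pi c\int_0^sdt\,D_t^{2c}\Big].
\tag{5}
$$
By bounded pointwise limits, (5) extends to any measurable $u$ with values in $[0,1]$ above $\omega_0$. The expansions (2) converge because $b_tU<d_t$.

The term of order $N$ in $u$ is $\alpha_{N-1}VU^{N-1}+\beta_NU^N$. Compared with $U$, the factor $V$ carries one extra power of a sub-jet momentum. Symmetrization turns this power into $P/N$. The exclusive probabilities $d\mathcal P_N$ thus satisfy
$$
\int_0^\infty dE\,E^{-1/2}e^{-\lambda E}\,d\mathcal P_N(\omega_1,\dots,\omega_N|E)
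=e^{-\lambda P}\Big[\alpha_{N-1}\frac PN+\beta_N\Big]\prod_i\frac{d\omega_i}{\omega_i^{3/2}} .
\tag{6}
$$
Inserting $E^{1/2-n}=\int_0^\infty d\lambda\,\lambda^{n-3/2}e^{-\lambda E}/\Gamma(n-\frac12)$ gives (3).

For gluons, $\partial G_s/\partial U=-D_s^{-2}$. The coefficient of $U^N$ in $-G_s$ is therefore $b_s^{N-1}/d_s^{N+1}$, and the same step applied to $E^{3/2-n}$ gives (4). ∎

At high momentum the multiplicity takes a simple form. The coefficients $\alpha_j$ and $\beta_j$ are bounded in $\lambda$, since $b_t/d_t\le t/2$, $1\le d_t\le d_s$ and $B\le2\sqrt{\omega_0}$. As $P\to\infty$, they can therefore be evaluated at $\lambda=0$ in (3), and $\beta_N$ is suppressed by $1/P$. The momentum integral at fixed $P$ behaves as $NP^{-3/2}(2/\sqrt{\omega_0})^{N-1}$. This gives
$$
P^n\frac{d\sigma_N}{dP}\;\longrightarrow\;\frac{\Gamma(2c+N-1)}{\Gamma(2c)\,(N-1)!}\,\frac{\nu^{N-1}}{(1+\nu)^{2c+N-1}},\qquad \nu=\frac s{\sqrt{\omega_0}} .
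\tag{7}
$$
So $N-1$ is negative binomial with parameter $2c$, which is $8/9$ for quark jets. The gluon value 2 was found at large multiplicity in [11].

The gluon cascade is, up to a rescaling of time, Bertoin's Brownian fragmentation [14]. The product form for $c=1$ is implicit in that theory and in the densities of [11]. The factor $D_s^{-2c}$ is familiar from squared Bessel processes [15]. What is added here is the quark cascade and the explicit cross sections at fixed final momentum.

### 3.2 Momentum difference of the two hardest sub-jets

In the cascade, the quenching strength enters $\Delta$ only through the multiplicity.

**Result 2.** *At fixed $N$ and $P$, the fractions $z_i=\omega_i/P$ have the normalized density proportional to*
$$
\delta\Big(1-\sum_iz_i\Big)\prod_{i=1}^Nz_i^{-3/2},\qquad z_i>z_0=\omega_0/P .
\tag{8}
$$
*This holds for every continuous initial spectrum, every distribution of $s$, and every mixture of quark and gluon jets.*

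*Derivation.* The right side of (6) is $\prod_i\omega_i^{-3/2}$ times a function of $P$. Take a bounded $N$-sub-jet observable whose mean under (8) vanishes at each $P$. By (6), its expectation, multiplied by $E^{-1/2}$, has zero Laplace transform in $E$. The expectation therefore vanishes for almost every $E$, for each $s$ and $c$. It still vanishes after averaging over them. ∎

For $N=2$ the density of $\Delta$ is proportional to $(1-\Delta^2)^{-3/2}$, so
$$
{\rm Prob}(\Delta\le\delta\,|\,N=2,P)=\frac{\delta}{\sqrt{1-\delta^2}}\;\frac{2\sqrt{z_0(1-z_0)}}{1-2z_0},\qquad 0\le\delta\le1-2z_0 .
$$
For any window $T$ in $\Delta$, the tagged spectrum is the finite sum
$$
\frac{d\sigma(T)}{dP}=\sum_{1\le N<P/\omega_0}\pi_N(T)\,\frac{d\sigma_N}{dP},
$$
where $\pi_N(T)$ is the probability of $T$ under (8).

These statements concern one emitter. If the vacuum shower supplies several independent emitters, their generating functionals multiply. Each factor is still fixed by (5), but (8) need not hold for the combined jet.

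We now turn to attenuation, where no assumption on the vacuum shower is needed. Although $\Delta$ itself can move either way, consider
$$
X_+=\frac{P(1+\Delta)}2=p_1+\frac12\sum_{i\ge3}p_i,\qquad
X_-=\frac{P(1-\Delta)}2=p_2+\frac12\sum_{i\ge3}p_i .
\tag{9}
$$
Call a region $\Omega$ of the $(X_+,X_-)$ plane an *upper set* if a jet in $\Omega$ stays in $\Omega$ when $X_+$ or $X_-$ is increased. Restrict both spectra to $P>P_0>0$, so that they are finite.

**Result 3.** *Every attenuation mechanism satisfies*
$$
\sigma_{AA}(\Omega)\le\sigma_{pp}(\Omega)\qquad\text{for all upper sets }\Omega .
\tag{10}
$$
*Conversely, if two spectra in $(P,\Delta)$ satisfy (10), there is an ensemble of jets with spectrum $\sigma_{pp}$ and an attenuation mechanism that turns it into $\sigma_{AA}$.*

No stronger test of attenuation can therefore be built from these two spectra.

*Derivation.* Lowering the entries of a list cannot raise its $i$-th largest entry, even if the ordering changes or entries fall below threshold. By (9), neither $X_+$ nor $X_-$ can increase. Every quenched jet in $\Omega$ thus descends from its own vacuum jet in $\Omega$, which gives (10).

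For the converse we use Strassen's theorem [16, 17]. Let $\mu$ and $\mu'$ be probability measures on a Polish space with a closed partial order. If $\mu'(\Omega)\le\mu(\Omega)$ for all closed upper sets, there are random points $X\sim\mu$ and $X'\sim\mu'$ with $X'\le X$ almost surely.

By (10), the total of $\sigma_{AA}$ does not exceed that of $\sigma_{pp}$. Place the missing cross section at the origin and normalize both measures. The only upper set containing the origin is the whole space, so the theorem applies with the componentwise order.

Represent each point by a jet with $(p_1,p_2)=(X_+,X_-)$ and no other sub-jets. This jet has the required $P$ and $\Delta$, and it respects the threshold by (9). The conditional law of $X'$ given $X$ is the required mechanism, with the origin representing an absorbed jet. ∎

If (10) fails, the excess $\sigma_{AA}(\Omega)-\sigma_{pp}(\Omega)$ is a lower bound on the cross section of jets that were not merely attenuated.

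The test does not rely on the approximate cancellation of background in $p_1-p_2$ used in [1], which fails for uncorrelated fluctuations [2]. Suppose the background adds amounts $y_i$ to sub-jet regions that quenching does not move. Then $p_i'+y_i\le p_i+y_i$. Hence (10) holds exactly, for any distribution of the $y_i$, if the reference consists of pp jets embedded in the same background.

Medium response can also be allowed for. If $\omega_0=0$ and it adds at most $\gamma$ to a jet, then (10) holds with the pp jets shifted by $\gamma$ in both $X_+$ and $X_-$.

The cascade can violate (10). For gluons, set $u=1$ and $\omega_0=w$, and sum the geometric series in (4) over $N\ge2$. Using $d_s-b_s(A-k)=e^{ks/2}$ gives
$$
\sigma(p_2>w)=\int_0^\infty d\lambda\,\frac{\lambda^{n-5/2}}{\Gamma(n-\frac32)}\,\frac{2k}{e^{ks}-1}\Big[\frac{b_s(A-k)}{d_s}\Big]^2 .
$$
We have $X_-\ge p_2$, and further independent emitters can only raise $p_2$. With $E^{-n}$ the spectrum of the hardest vacuum gluon, (10) is violated whenever this integral exceeds $\sigma_{pp}(X_->w)$.

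### 3.3 Jets tagged by sub-jets

From here on $\omega_0=0$, as in [1]. For a tag $\delta_1\le\Delta\le\delta_2$, define
$$
\rho(\Delta)=\min\Big\{1,\ \frac{1+\Delta}{1+\delta_1},\ \frac{1-\Delta}{1-\delta_2}\Big\},
$$
omitting the last entry if $\delta_2=1$.

**Result 4.** *Under attenuation, tagged jets above $P_0$ obey*
$$
R_{AA}^{\rm tag}\le\frac{\sigma_{pp}\big(P\rho(\Delta)>P_0\big)}{\sigma_{pp}\big(P>P_0,\ \delta_1\le\Delta\le\delta_2\big)} .
\tag{11}
$$
*For tags $\Delta\le\delta_2$ the bound is attained for every vacuum ensemble. For general windows it is attained by jets with at most two sub-jets.*

*Derivation.* None of $P$, $P(1+\Delta)$ and $P(1-\Delta)$ can increase. A jet that ends in the window therefore has final momentum $P'\le P\rho(\Delta)$, which gives (11).

To attain the bound, leave jets inside the window unchanged. If $\Delta>\delta_2$, lower $p_1$ until $\Delta=\delta_2$, which keeps $X_-$ fixed. If a two-sub-jet jet has $\Delta<\delta_1$, lower $p_2$ until $\Delta=\delta_1$, which keeps $X_+$ fixed. In each case $P'=P\rho(\Delta)$. ∎

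The ceiling depends on pp data only. It generally exceeds one, so a tagged $R_{AA}>1$ does not by itself demonstrate in-cone radiation.

For scale-invariant spectra, the whole family (10) can be reduced to one inequality. Let
$$
d\sigma_{pp}=P^{-n}f(\Delta)\,dP\,d\Delta,\qquad d\sigma_{AA}=P^{-n}g(\Delta)\,dP\,d\Delta,\qquad m=n-1>0,
$$
so that the tagged nuclear modification factor is $R(\Delta)=g/f$. The densities $f$ and $g$ are integrable on $[0,1)$. Single-sub-jet jets add weights $f_1$ and $g_1$ at $\Delta=1$. Define $S$ on $[0,1)$ by
$$
S'=f-g-\frac{m\,S_+}{1+\Delta}-\frac{m\,S_-}{1-\Delta},\qquad S(0)=0,\qquad S_\pm=\max(\pm S,0).
\tag{12}
$$
The right side is locally Lipschitz in $S$, so the solution is unique. It equals $\int_0^\Delta(f-g)$ minus a non-decreasing function, so the limit $S(1)\in[-\infty,\infty)$ exists.

One can read $S$ as a running balance of jets. A surplus is moved to larger $\Delta$ and a deficit is supplied from larger $\Delta$. Both moves cost momentum, and hence yield.

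**Result 5.** *The spectra are compatible with attenuation, in the sense of Result 3, if and only if*
$$
S(1)\ge\max(0,\;g_1-f_1).
\tag{13}
$$

*Derivation.* Up to its boundary, which has zero cross section, an upper set has the form $P^m\varphi(\Delta)>1$. Comparing points at equal $X_+$ shows that $\varphi/(1+\Delta)^m$ is non-increasing. Comparing points at equal $X_-$ shows that $\varphi/(1-\Delta)^m$ is non-decreasing. Equivalently, $\varphi\ge0$ is locally Lipschitz on $[0,1)$ and
$$
-\frac{m\varphi}{1-\Delta}\le\varphi'\le\frac{m\varphi}{1+\Delta},\qquad\varphi(1)\le\varphi(1^-).
\tag{14}
$$
Conversely, any such $\varphi$ defines an upper set, which lies above $P_0$ once $\varphi$ is multiplied by a small constant. Integrating over $P$ shows that (10) is equivalent to
$$
\int_0^1d\Delta\,\varphi\,(f-g)+\varphi(1)\,(f_1-g_1)\ge0\qquad\text{for all }\varphi\text{ obeying (14)}.
\tag{15}
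$$
From (12) and (14),
$$
\varphi\,(f-g)-(\varphi S)'=S_+\Big[\frac{m\varphi}{1+\Delta}-\varphi'\Big]+S_-\Big[\frac{m\varphi}{1-\Delta}+\varphi'\Big]\ge0 .
\tag{16}
$$

If (13) holds, integrating (16) gives
$$
\int_0^1d\Delta\,\varphi\,(f-g)\ge\varphi(1^-)\,S(1)\ge\varphi(1)\,(g_1-f_1),
$$
which is (15).

Now suppose that (15) holds, and fix $\Delta_0<1$. On $[0,\Delta_0]$, choose $\varphi'/\varphi=m/(1+\Delta)$ where $S\ge0$ and $\varphi'/\varphi=-m/(1-\Delta)$ where $S<0$. Normalize so that $\varphi(\Delta_0)=1$. Then (16) is an equality, and
$$
\int_0^{\Delta_0}d\Delta\,\varphi\,(f-g)=S(\Delta_0).
$$
Beyond $\Delta_0$, continue $\varphi$ either as $[(1-\Delta)/(1-\Delta_0)]^m$ or as $[(1+\Delta)/(1+\Delta_0)]^m$. Both choices obey (14).

As $\Delta_0\to1$, the integral over $[\Delta_0,1)$ vanishes, and $\varphi(1)$ tends to 0 for the first choice and to 1 for the second. So (15) gives $S(1)\ge0$ and $S(1)\ge g_1-f_1$. ∎

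For the two trends reported in [1], the criterion is a single measurable ratio. Let
$$
R_\pm=\frac{\int d\Delta\,(1\pm\Delta)^{n-1}g}{\int d\Delta\,(1\pm\Delta)^{n-1}f},
$$
with the weights at $\Delta=1$ included. These are the nuclear modification factors of the spectra in $X_\pm$.

**Corollary.** *Suppose that $R(\Delta)$ crosses one only once on $[0,1]$.*

- *If it crosses downwards, as for a Q-PYTHIA-like trend, the spectra are compatible with attenuation if and only if $R_-\le1$.*
- *If it crosses upwards, as for a JEWEL-like trend, they are compatible if and only if $R_+\le1$.*

*Derivation.* Necessity is (15) with $\varphi=(1\pm\Delta)^m$. For sufficiency, put $I_\pm(\Delta)=\int_0^\Delta dy\,(1\pm y)^m(f-g)$.

In the first case $g_1\le f_1$, and $S=I_-/(1-\Delta)^m$ as long as $I_-\le0$. If $I_-$ returns to zero before $\Delta=1$, then $S$ stays non-negative afterwards, because $f\ge g$ there. Otherwise $R_-\le1$ forces $I_-(1)=0$, and $|S(\Delta)|\le\int_\Delta^1f\to0$. Either way (13) holds.

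In the second case $I_+$ first rises and then falls to $I_+(1)\ge2^m(g_1-f_1)\ge0$. Hence $S=I_+/(1+\Delta)^m$ throughout, and (13) holds. ∎

These results sharpen the interpretation of [1]. Any $R(\Delta)\le1$ passes the test, whatever its shape. The ratio of tagged to inclusive $R_{AA}$ can therefore separate two generators, but it cannot exclude attenuation without the absolute normalization.

As an illustration, take $n=6$ and the soft-pole vacuum shape $f\propto(1-\Delta^2)^{-1}$. Its end point is irrelevant here, because the weight $\rho^5$ suppresses it. Equation (11) gives
$$
R_{AA}(\Delta\le0.2)\le1+\frac{1}{0.8^5\,{\rm artanh}\,0.2}\int_{0.2}^1d\Delta\,\frac{(1-\Delta)^4}{1+\Delta}\simeq1.74 .
$$
With this reference, a tagged $R_{AA}$ four times the inclusive one excludes every attenuation mechanism once the inclusive $R_{AA}$ exceeds 0.44.

## 4. Conclusion

The combinations $p_{\rm T}(1\pm\Delta z_{\rm sj})$ cannot increase when sub-jets lose energy, and this is the only constraint that attenuation places on the joint spectrum. It gives a complete test of that scenario and optimal ceilings on the tagged $R_{AA}$, with no model of the vacuum shower, the medium or the selection bias. A violation shows that some sub-jets were created or gained momentum, through in-cone radiation, merging or medium response. Passing the test shows only that these spectra cannot exclude attenuation.

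For the cascade, the multiplicity, the $\Delta z_{\rm sj}$ distribution and the tagged yields have been obtained to all orders in the number of branchings, for quark and gluon jets. That solution uses the simplified rates (1) and treats every parton above threshold as a resolved sub-jet. It is an exact benchmark for the radiative scenario rather than a prediction at finite sub-jet radius.
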